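\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\g{\mathfrak g}\def\k{\mathfrak k}\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\a{\mathfrak a}\def\l{\mathfrak l}\def\s{\mathfrak s}\def\t{\mathfrak t}
\def\Ad{\operatorname{Ad}}\def\ad{\operatorname{ad}}
\def\bs{\backslash}\def\eps{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[On the sheets of equivariant Riemann domains]{On the sheets of equivariant Riemann domains over the complexification of a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

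\thanks{{\it Mathematics Subject Classification (2020):} 32D26, 32M05, 32M15, 22E46}
\thanks{{\it Key words}: Riemann domain, tube theorem, Hermitian symmetric space, Olshanski semigroup}

\begin{abstract}
Let $G$ be a connected Lie group embedded in its universal complexification $G^\C$. We determine all the ways in which a holomorphically separable, $G$-equivariant Riemann domain over $G^\C$ can fail to be univalent. Every such domain is an invariant subdomain of an explicit model, built from a pseudoconvex Riemann domain $U$ over a compact Hermitian symmetric space attached to $G$, and every $U$ occurs. If $G$ is simple, a non-univalent Stein domain is stable under a complex Olshanski semigroup. It determines $U$, it has as many sheets as $U$, and its orbit space has the homotopy type of $U$. There are applications to Riemann domains over homogeneous spaces, to the globalization of local actions, and to the analytic vectors of unitary representations.
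\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group which is embedded in its universal complexification $G^\C$ and acts on it by left translations. Consider a $G$-equivariant Riemann domain
$$p\colon Y\longrightarrow G^\C,$$
that is, a connected complex $G$-manifold with an equivariant local biholomorphism to $G^\C$. Its {\it number of sheets} is the supremum of the cardinalities of the fibres of $p$, and $Y$ is {\it univalent} if this number is one. The purpose of this paper is to find out where the sheets of a holomorphically separable $Y$ come from.

The first examples to consider are the envelopes of holomorphy of invariant domains. They are univalent for $G=\R^n$, by Bochner's tube theorem, and for compact $G$, by a theorem of Rothaus \cite{Rt}. Univalence of all holomorphically separable $Y$ is known for some further groups, such as products of a compact group with a simply connected nilpotent one (\cite{CL}, \cite{CIT}). A second source of examples is the local $G^\C$-action on a Stein $G$-manifold. Its local orbits give rise to equivariant Riemann domains, and the action can be globalized exactly when these are univalent (\cite{Pa}, \cite{HI}).

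For non-compact simple groups, Geatti and Iannuzzi \cite{GI1} proved univalence over $G^\C/K^\C$ when $G/K$ has rank one and $G$ does not cover $SL(2,\R)$. In higher rank they determined the envelopes of the invariant subdomains of the Kr\"otz--Opdam domain \cite{GI2}. Over $G^\C$ itself, Section 8 of \cite{GI1} contains counterexamples with Lie algebra $\s\l(2,\R)$, one of them due to Oeljeklaus, and leaves open the case $\dim G/K>2$. Those counterexamples are coverings of domains in $G^\C$. It turns out that much more can happen, and that all of it can be described.

Let $M$ be a product of the compact duals of some of the Hermitian simple quotients of $G$, each taken with one of its two invariant complex structures. The empty product is a point. We let $G^\C$ act on $M$ on the right, and denote by $D\subset M$ the $G$-orbit which is the dual bounded symmetric domain. Given a Riemann domain $q\colon U\to M$, consider the liftings to $U$ of the translates of $\overline D$:
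\begin{equation}\label{MODEL}
T(U):=\{\,(g,s)\ :\ g\in G^\C,\ \ s\colon\overline D\to U \text{ continuous},\ \ q(s(z))=zg\,\}.
\end{equation}
This is a $G$-equivariant Riemann domain over $G^\C$. Our main result says that there are essentially no others (Thm.~\ref{MAIN}).

\medskip\noindent
{\bf Theorem.} {\sl Every holomorphically separable, $G$-equivariant Riemann domain over $G^\C$ is isomorphic to a $G$-invariant domain in $T(U)$, for some $M$ as above and some pseudoconvex Riemann domain $U\to M$. Conversely, each such $T(U)$ is Stein and has exactly as many sheets as $U$.}

\medskip
No assumption is made on the structure or on the rank of $G$. If $\g$ has no Hermitian simple quotient, then $M$ is a point and the statement is a tube theorem. In all other cases the tube theorem fails, and the domains $U$ account for the failure. In particular the question of \cite{GI1} is settled (Cor.~\ref{TUBE}). For simple groups $U$ is an invariant of $Y$, and it retains both the sheets and the topology (Thm.~\ref{SIMPLE}).

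\medskip\noindent
{\bf Theorem.} {\sl Let $G$ be simple and let $Y\ne G^\C$ be a Stein, $G$-equivariant Riemann domain over $G^\C$. Either $Y$ is univalent and $G\bs Y$ is contractible, or $G$ is Hermitian and a complex Olshanski semigroup acts on $Y$. In the latter case $Y$ determines a non-compact, pseudoconvex Riemann domain $U$ over the compact dual of $G/K$. The domains $Y$ and $U$ have the same number of sheets, and $G\bs Y$ is homotopy equivalent to $U$. Every such $U$ occurs.}

\medskip
Thus, for a Hermitian group, the problem of invariant envelopes contains the unrestricted problem of envelopes in $\C^n$ (Ex.~\ref{ENVELOPE}). We also obtain a bound for the number of sheets over any spherical space $G^\C/H$, which contains the rank-one theorem of \cite{GI1} (Cor.~\ref{HOMOG}). Moreover, if a simple group acts on a Stein manifold, the local action can fail to globalize only if it extends to an Olshanski semigroup (Thm.~\ref{GLOBAL}).

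There is also a consequence in harmonic analysis. Kr\"otz \cite{Kr} determined the domains of holomorphy of the $K$-finite vectors of irreducible unitary representations. For arbitrary analytic vectors, the first question is whether the continuation is single-valued. The answer is the following (Thm.~\ref{VECTORS}).

\medskip\noindent
{\bf Theorem.} {\sl An irreducible unitary representation of a simple group $G$ has an analytic vector whose orbit map has a multi-valued analytic continuation if and only if $G$ is Hermitian and the representation is a non-trivial highest or lowest weight representation.}

\medskip
The proofs use neither the orbit structure of a symmetric space nor the classification of simple groups. To $Y$ we attach the invariant convex cone $W\subset\g$ of those $X$ for which the flow of $iX$ exists on $Y$ for all positive times. If $W=\{0\}$, then $G\bs Y$ satisfies a Cartan--Hadamard theorem. If $G$ is simple and $W\ne\{0\}$, we invert formally one of the flows in $W$. On the resulting direct limit a parabolic subgroup $Q$ acts, and $U$ is the quotient by $Q$. The general case follows by induction, once these two steps have been carried out in families.

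Several ingredients have classical models. The use of the boundary distance along segments goes back to Oka; see \cite{No} for the abelian case. The role of the real eigenvalues of $\ad X$ was found by Loeb \cite{Lo}. The minimum principle is that of Kiselman \cite{Ki} and Loeb \cite{Lo}, and the regularization by averaging follows Hirschowitz \cite{Hi}. Invariant cones and their semigroups are due to Vinberg \cite{Vi} and Olshanski \cite{Ol}, and were applied to bi-invariant Stein domains by Neeb \cite{Ne}.

\medskip
The paper is organized as follows. Section 2 fixes the notation and collects the results we quote. In Section 3 we introduce the cone $W$. Section 4 treats the case $W=\{0\}$, and Section 5 the case $W\neq\{0\}$. In Section 6 we prove the main theorem. Section 7 is devoted to simple groups and to homogeneous spaces. Section 8 contains the applications to Stein manifolds and to unitary representations.

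\section{Preliminaries}

Manifolds are Hausdorff and Riemann domains are connected, unless we say otherwise. A Riemann domain is {\it pseudoconvex} if every point of the base has a neighbourhood with Stein preimage. Over a Stein manifold this is equivalent to being Stein \cite{DG}. A holomorphically separable Riemann domain over a Stein manifold embeds in its envelope of holomorphy, which is a Stein Riemann domain, and equivariant actions extend to the envelope \cite{Ro}. This applies over $G^\C$, which is Stein \cite{He}.

The group $G^\C$ is the quotient of its universal covering by a discrete central subgroup $\Gamma$ of the connected real form $G'$, and $G=G'/\Gamma$ (see \cite{Ho}). The pull-back $Y'$ of $Y$ to the covering is a connected, $G'$-equivariant Riemann domain, with the same number of sheets as $Y=\Gamma\bs Y'$. Since $\Gamma$ acts trivially on the spaces $M$, our statements pass from $Y'$ to $Y$. Therefore {\it we assume from now on that $G^\C$ is simply connected}.

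\medskip\noindent
{\bf The boundary distance.} Let $L$ be a complex Lie group, with a Hermitian norm on its Lie algebra $\l$, and let $p\colon Y\to L$ be a possibly disconnected Riemann domain. For $\xi\in\l$, we say that $y\exp\xi$ is {\it defined} if the path $t\mapsto p(y)\exp t\xi$, $0\le t\le1$, has a lifting starting at $y$. Then $y\exp\xi$ denotes the end point of the lifting. The meaning of $\exp(\xi)y$ is analogous. Both maps are holomorphic on open subsets of $Y\times\l$. For a complex subspace $\s\subset\l$ set
$$r_\s(y):=\sup\{\,r\ :\ y\exp\xi\text{ is defined for all }\xi\in\s\text{ with }|\xi|<r\,\}.$$
Fix $r_0>0$ such that $\exp$ is biholomorphic on the ball of radius $2r_0$, and put $\delta:=\min(r_\l,r_0)$. Then $p$ has a section through $y$ over $p(y)\exp\{|\xi|<\delta(y)\}$. It follows that $\delta(y\exp\xi)-\delta(y)\to0$ as $\xi\to0$, uniformly in $y$. In particular $\delta$ is continuous.

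\begin{lem}\label{LIMIT}
Let $\gamma_n\colon[0,1]\to Y$ be paths on which $\delta\ge\eps>0$. Assume that $\gamma_n(0)\to y$ and that $p\circ\gamma_n$ converges uniformly to a path $c$. Then $c$ has a lifting $\gamma$ starting at $y$, and $\gamma_n(t)\to\gamma(t)$ for all $t$.
\end{lem}

\begin{proof}
For large $n$ write $c(t)=p(\gamma_n(t))\exp\xi_n(t)$, with $\xi_n$ continuous and tending uniformly to $0$. Then $\gamma_n(t)\exp\xi_n(t)$ is a lifting of $c$. For large $n$ it starts at $y$, so it does not depend on $n$. Call it $\gamma$. Then $\gamma_n(t)=\gamma(t)\exp(-\xi_n(t))\to\gamma(t)$.
\end{proof}

\begin{theorem}\label{QUOTED}
\begin{itemize}
\item[$(i)$] If $Y$ is Stein, then $-\log r_\s$ is plurisubharmonic (or identically $-\infty$) on each component. Hence $1/r_\s$ and $1/\delta$ are plurisubharmonic.
\item[$(ii)$] If $Y$ carries a plurisubharmonic function $\phi\ge1/\delta$, then $Y$ is pseudoconvex.
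\item[$(iii)$] Let $\R$ act by biholomorphisms on a connected Stein manifold. If the flow in the imaginary direction exists for all positive times at the points of a non-empty open set, then it does so at every point.
\end{itemize}
\end{theorem}

Statement $(i)$ is Hartogs' theorem on radii of convergence, applied to $\xi\mapsto F(y\exp\xi)$ for a proper embedding $F\colon Y\to\C^N$ (cf.~\cite{Hi}). In $(ii)$, the maximum principle and Lemma \ref{LIMIT} give the continuity principle for analytic discs, which is equivalent to pseudoconvexity \cite{DG}. Statement $(iii)$ holds because the escape time of the imaginary flow is plurisuperharmonic \cite{Fo}.

We also use the polar map $\g\to G\bs G^\C$, $X\mapsto G\exp iX$. Its differential at $X$ can be identified with $\sin(\ad X)/\ad X$. Hence it is a local diffeomorphism at $X$ unless $\ad X$ has an eigenvalue in $\pi\Z\setminus\{0\}$.

\medskip\noindent
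{\bf Admissible subgroups.} A non-compact simple Lie algebra $\g=\k\oplus\p$ is {\it Hermitian} if $\k$ has non-trivial centre. The centre is then a line. It contains exactly two elements $Z_0$ for which $\ad(iZ_0)$ has eigenvalues $0,\pm1$. For either choice, let $\q$ be the sum of the eigenspaces for $0$ and $-1$, and let $Q$ be the corresponding parabolic subgroup. Then $G\cap Q=K$ is connected and is a maximal compact subgroup of $Q$.

For arbitrary $G$, the quotient of $G^\C$ by its radical is a product $G_1^\C\times\dots\times G_m^\C$, where the $\g_j$ are the simple ideals of the semisimple quotient of $\g$. We call $Q\subset G^\C$ {\it admissible} if it is the preimage of $Q_1\times\dots\times Q_m$, where each $Q_j$ is either $G_j^\C$ or, for Hermitian $\g_j$, one of the two parabolic subgroups above. Both $Q$ and $G\cap Q$ are connected. The spaces of the introduction are
$$M:=Q\bs G^\C,\qquad D:=oG,$$
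where $o$ is the base point. Let $Z_0\in\g$ project to the sum of the chosen central elements, and set $a_t:=\exp(itZ_0)\in Q$. In the Harish-Chandra chart $\C^n\subset M$, centred at $o$, the domain $D$ is bounded and convex, and $za_t=e^{-t}z$.

\section{The cone of an equivariant Riemann domain}

For the sake of the induction we work in families. Let $P\to B$ be a holomorphic principal $G^\C$-bundle, with $G^\C$ acting on the left. A {\it tube} over $P$ is a pseudoconvex, $G$-equivariant Riemann domain $p\colon Y\to P$. The group $G$ acts freely and properly on $Y$, and $G\bs Y\to G\bs P$ is a local diffeomorphism. In Sections 3 and 4, the {\it leaves} of $Y$ are the connected components of the fibres of $Y\to B$.

Over a coordinate ball $B_0\subset\C^k$ on which $P$ is trivial, $Y$ is a possibly disconnected Stein Riemann domain over $L:=G^\C\times\C^k$. We call it a {\it local piece} of $Y$. On a local piece we have the $G$-invariant, plurisubharmonic functions
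$$\phi:=1/\delta,\qquad v:=1/r_{\g^\C},\qquad 0\le v\le\phi .$$
Every statement which involves these functions refers to a local piece.

For $X\in\g$, a path $t\mapsto\exp(itX)y$ is called a {\it segment}, or a {\it ray} if it is defined for all $t\ge0$. It extends to the holomorphic strip $s+it\mapsto\exp(sX)\exp(itX)y$. Therefore {\it $G$-invariant plurisubharmonic functions are convex along segments}. In particular, the minimum of $\delta$ on a segment is attained at an end point. Define
$$W=W(Y):=\{\,X\in\g\ :\ \exp(itX)y\text{ is defined for all }y\in Y\text{ and }t\ge0\,\}.$$
Since $Y$ is connected, Theorem \ref{QUOTED}$(iii)$ shows that $X\in W$ as soon as the rays with direction $X$ exist at all points of some non-empty open set.

\begin{lem}\label{CONE}
\begin{itemize}
\item[$(i)$] $W$ is a closed, convex, $\Ad(G)$-invariant cone.
\item[$(ii)$] If $\delta$ is bounded away from zero on one ray $t\mapsto\exp(itX)y$, then $X\in W$.
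\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Invariance is clear. For $X\in W$, the map $\exp(iX)\colon Y\to Y$ lifts a left translation. Hence it sends $y\exp\xi$ to $(\exp(iX)y)\exp\xi$, and it does not decrease $\delta$. So Lemma \ref{LIMIT} applies to the paths $\exp(itX_n)y$, where $X_n\in W$ converges. It also applies to the paths $\bigl(\exp(itX/n)\exp(itX'/n)\bigr)^ny$, with $X,X'\in W$, whose projections converge to $\exp(it(X+X'))p(y)$. Thus $W$ is closed and convex.

$(ii)$ For small $\xi\in\l$, the path $(\exp(itX)y)\exp\xi$ is a ray starting at $y\exp\xi$. These points fill an open set.
\end{proof}

\begin{lem}\label{SEGMENTS}
Let $y_n\to y$. Assume that $\exp(iX_n)y_n$ is defined and that $\delta$ is bounded away from zero at these points.
\begin{itemize}
\item[$(i)$] If $X_n\to X$, then $\exp(iX)y$ is defined and is the limit of $\exp(iX_n)y_n$.
\item[$(ii)$] If $|X_n|\to\infty$ and $X_n/|X_n|\to X$, then $X\in W$. Moreover $\exp(itX)y$ is the limit of $\exp(itX_n/|X_n|)y_n$, for every $t\ge0$.
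\end{itemize}
\end{lem}

\begin{proof}
By convexity, $\delta$ has a common positive lower bound on all the segments. Apply Lemma \ref{LIMIT} and, in case $(ii)$, Lemma \ref{CONE}$(ii)$.
\end{proof}

\begin{lem}\label{DEFORM}
Let $s\mapsto X_s\in\g$ and $s\mapsto c(s)\in Y$ be continuous on an interval, with $p(c(s))\in G\exp(iX_s)p(y)$. If, for one value of $s$, the point $\exp(iX_s)y$ is defined and lies on the orbit $G\cdot c(s)$, then the same is true for every $s$.
\end{lem}

\begin{proof}
The set of such $s$ is open, by uniqueness of liftings for $G\bs Y\to G\bs P$. It is closed by Lemma \ref{SEGMENTS}$(i)$, because $\delta(\exp(iX_s)y)=\delta(c(s))$ on it.
\end{proof}

The next lemma says that a segment with conjugate points forces $W$ to contain a line.

\begin{lem}\label{CONJUGATE}
Assume that $\exp(iX)y$ is defined, and that $[X,V]=\lambda V$ for some $V\in\g\setminus\{0\}$ and some real $\lambda$ with $|\lambda|\ge\pi$. Then $\pm V\in W$.
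\end{lem}

\begin{proof}
After shortening the segment we may assume $|\lambda|=\pi$. For $s\in\R$ set $X_s:=\Ad(\exp sV)X=X-s\lambda V$. Since $\Ad(\exp iX)V=-V$, one has
$$\exp(iX_s)=\exp(sV)\exp(iX)\exp(-sV)=\exp(2sV)\exp(iX).$$
Apply Lemma \ref{DEFORM} to the constant path $c=\exp(iX)y$. It shows that every $\exp(iX_s)y$ is defined and lies on the orbit of $c$. Now let $s\to\pm\infty$ and use Lemma \ref{SEGMENTS}$(ii)$.
\end{proof}

\begin{lem}\label{SLOPE}
Assume $W\ne\g$. Then $v$ does not vanish identically on any non-empty open set. Every point $y$ with $v(y)>0$ is a limit of points of its own leaf at which $v>v(y)$.
\end{lem}

\begin{proof}
If $v(y)=0$, then $y\exp\xi$ is defined for all $\xi\in\g^\C$, so all rays starting at $y$ exist. If this happens on an open set, then $W=\g$. Now let $r:=r_{\g^\C}(y)<\infty$ and $0<t<r$. There is a unit vector $\xi\in\g^\C$ such that $y\exp(s\xi)$ is not defined for some $s<r+t/2$. Then $r_{\g^\C}(y\exp t\xi)<r-t/2$.
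\end{proof}

\section{Univalence when the cone is trivial}

In this section and in the next one, {\it $\g$ is simple or one-dimensional}. Here we consider a tube $Y\to P$ with $W=\{0\}$. Let $U$ be the set of its leaves, with the quotient topology. A path in a leaf can be displaced to the nearby fibres. Hence the map $Y\to U$ is open and $U\to B$ is a local homeomorphism.

\begin{prop}\label{HADAMARD}
Assume $W=\{0\}$. Let $F$ be a leaf and $y\in F$.
\begin{itemize}
\item[$(i)$] The map $X\mapsto G\cdot\exp(iX)y$ is a diffeomorphism from the star-shaped domain $\mathcal D\subset\g$ where it is defined onto $G\bs F$. The sets $\{\delta\ge\eps\}$ are compact in $G\bs F$.
\item[$(ii)$] The map $p$ is injective on $F$.
\item[$(iii)$] The space $U$ is Hausdorff.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{CONJUGATE}, for $X\in\mathcal D$ all real eigenvalues of $\ad X$ lie in $(-\pi,\pi)$. So the map in $(i)$ is a local diffeomorphism. Since $W=\{0\}$, Lemma \ref{SEGMENTS} shows that the sets $\{X\in\mathcal D:\delta(\exp(iX)y)\ge\eps\}$ are compact. Therefore the map is proper, and it is a covering of the connected manifold $G\bs F$.

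Let $X\in\mathcal D$ be such that $\exp iX\in G$. Applying the conjugation of $G^\C$, we get $\exp(2iX)=e$. Then $\ad X$ is diagonalizable with eigenvalues in $\pi\Z$, and so $\ad X=0$. If $\g$ is simple this gives $X=0$. If $\g=\R$, then $X=0$ because $G^\C=\C$. It follows that the covering has one sheet, which proves $(i)$. Moreover, a point $g\exp(iX)y$ of $F$ can lie over $p(y)$ only if $X=0$ and $g=e$. This proves $(ii)$.

Let $y_n\to y$ and $y_n'\to y'$, with $y_n$ and $y_n'$ on the same leaf. By $(i)$ we have $y_n'\in G\cdot\exp(iX_n)y_n$ for some $X_n\in\g$. By Lemma \ref{SEGMENTS}, a subsequence of $X_n$ converges to some $X$, and $y'\in G\cdot\exp(iX)y$. So the equivalence relation defining $U$ is closed. As it is also open, $(iii)$ follows.
\end{proof}

\begin{prop}\label{MINIMUM}
If $W=\{0\}$, then the Riemann domain $U\to B$ is pseudoconvex.
\end{prop}

\begin{proof}
We work on a local piece. For $u\in U$, let $m(u)$ be the minimum of $\phi$ on the leaf $u$. The maps $w\mapsto y\exp(0,w)$, with $w\in\C^k$, show that the Euclidean boundary distance of $U$ at $u$ is at least $1/m(u)$. By Theorem \ref{QUOTED}$(ii)$ it is enough to prove that $m$ is plurisubharmonic.

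Let $\rho_\eps$ be a smooth, radial probability density on $\l$ which is positive exactly for $|\xi|<\eps$. On the set $\{\delta>\eps\}$ define
$$\psi_\eps(y):=\int_\l(\phi+\eps v^2)(y\exp\xi)\,\rho_\eps(\xi)\,d\xi .$$
This function is smooth, $G$-invariant and plurisubharmonic. One has $\psi_\eps\ge\phi$, by the sub-mean value inequality. As $\eps\to0$, it tends to $\phi$ uniformly on each set $\{\phi\le c\}$.

\smallskip\noindent
{\it Claim.} For $X\in\g\setminus\{0\}$, the function $t\mapsto\psi_\eps(\exp(itX)y)$ has positive second derivative at $0$.

\smallskip\noindent
{\it Proof of the claim.} The functions $f_\xi(t):=v((\exp(itX)y)\exp\xi)$ are convex and non-negative. Hence
$$f_\xi(t)^2+f_\xi(-t)^2-2f_\xi(0)^2\ \ge\ \tfrac12\bigl(f_\xi(t)-f_\xi(-t)\bigr)^2 .$$
Suppose that the second derivative vanishes. By Fatou's lemma, for almost every $\xi$ with $|\xi|<\eps$, the symmetric derivative of $f_\xi$ at $0$ vanishes. By convexity, $f_\xi$ then has a minimum at $0$. Thus $v(\exp(itX)y')\ge v(y')$ for almost all $y'$ near $y$ and all small $t$. Exchanging $t$ and $-t$, we get equality almost everywhere on a smaller neighbourhood.

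The elements of $\g^\C$ whose real vector fields annihilate the distribution $v$ on this neighbourhood form a real subalgebra. It contains $\g$, so it has the form $\g\oplus i\a$, with $\a$ an ideal of $\g$. Since $X\in\a$, it is all of $\g^\C$. Plurisubharmonic functions which agree almost everywhere are equal. Therefore, near $y$, the function $v$ is locally constant on every leaf. This contradicts Lemma \ref{SLOPE}, and the claim is proved.

\smallskip
Let $V\subset U$ be a small open set on which $m$ is bounded. For $\eps$ small and $u\in V$, the function $\psi_\eps$ attains a minimum $m_\eps(u)$ on the leaf $u$, by Proposition \ref{HADAMARD}$(i)$. Moreover $m_\eps\to m$ uniformly on $V$. Any two orbits in $\{\delta>\eps\}$ which lie on one leaf are joined by a segment contained in $\{\delta>\eps\}$. So, by the claim, the minimum is the only critical $G$-orbit on the leaf, and it is non-degenerate.

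Use $p$ as a chart near a minimum point $(g_1,b_1)$. By the implicit function theorem, on the nearby leaves the minimum is attained at
$$y(b)=(\exp(iA(b))g_1,\,b),$$
where $A$ is smooth, $\g$-valued, and $A(b_1)=0$. Let $\Lambda\colon\C^k\to\g^\C$ be the complex linear map with imaginary part $dA(b_1)$. Consider the holomorphic section $\sigma(b):=(\exp(\Lambda(b-b_1))g_1,\,b)$. In $G\bs Y$, the points $\sigma(b)$ and $y(b)$ lie on the same leaf, at distance $O(|b-b_1|^2)$. Since $y(b)$ is critical on that leaf,
$$m_\eps(b)=\psi_\eps(\sigma(b))+O(|b-b_1|^4).$$
So the Levi form of the smooth function $m_\eps$ at $b_1$ is that of $\psi_\eps\circ\sigma$, which is non-negative. Hence $m_\eps$ is plurisubharmonic, and so is $m$.
\end{proof}

\section{From Riemann domains over $G^\C$ to Riemann domains over the compact dual}

We begin with a definition which is valid for any surjective holomorphic submersion $\pi\colon P\to P'$ and any Riemann domain $p\colon Y\to P$. The {\it leaves along $\pi$} are the connected components of the fibres of $\pi\circ p$. Let $\ell\colon Y\to U$ be the map to the space of leaves. As before, $\ell$ is open and $U\to P'$ is a local homeomorphism. We say that $Y$ {\it descends along $\pi$} if
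\begin{itemize}
\item $p$ is injective on every leaf,
\item $U$ is Hausdorff, and $U\to P'$ is pseudoconvex.
\end{itemize}
In that case $(p,\ell)$ embeds $Y$ as an open subset of the pull-back
$$U^\sharp:=P\times_{P'}U .$$
Section 4 shows that a tube with $W=\{0\}$ descends along $P\to G^\C\bs P$. For the other tubes we need the following remark.

\begin{lem}\label{ABSORB}
Let $Q\subset G^\C$ be a closed, connected, complex subgroup, and let $a_t$ be a one-parameter subgroup of $Q$. Let $U\to Q\bs P$ be a Riemann domain and let $Y\subset U^\sharp$ be open. Assume that $a_tY\subset Y$ for $t\ge0$, and that each compact subset of $U^\sharp$ is mapped into $Y$ by $a_t$ for large $t$. Then the inclusion $Y\subset U^\sharp$ is a homotopy equivalence, $U$ is the space of leaves of $Y$ along $P\to Q\bs P$, and $Y$ has as many sheets as $U$.
\end{lem}

\begin{proof}
The flow $a_t$ deforms any disc in $U^\sharp$ with boundary in $Y$ into $Y$, and it keeps the boundary in $Y$. This gives the first statement. The same argument within a $Q$-orbit shows that the orbit meets $Y$ in a non-empty connected set. This gives the second. Finally, a finite subset of a fibre of $U^\sharp\to P$ is moved by $a_t$ into a fibre of $Y\to P$.
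\end{proof}

Now let $\g$ be simple or one-dimensional, and let $Y\to P$ be a tube with $W\ne\{0\}$. Both $W\cap(-W)$ and $W-W$ are ideals. So either $W=\g$, or $W$ is pointed and has interior points. In the second case, if $\g$ is simple, the average of an interior point over $K$ is a non-zero, $K$-fixed interior point. Then $\g$ is Hermitian (cf.~\cite{Vi}). Accordingly we choose an {\it interior} point $Z_0$ of $W$ and a subgroup $Q$ as follows.
\begin{itemize}
\item[$(a)$] If $W=\g$, take $Z_0=0$ and $Q=G^\C$.
\item[$(b)$] If $\g=\R$ and $W$ is a half-line, take a generator $Z_0$ of $W$ and $Q=G^\C$.
\item[$(c)$] Otherwise, let $Z_0$ be the one of the two central elements of Section 2 which lies in $W$, and let $Q$ be its parabolic subgroup.
\end{itemize}
Set $a_t:=\exp(itZ_0)$. In all three cases $a_t\in Q$. Moreover $\Ad(a_t)$ does not increase the norm on $\q$ for $t\ge0$, if the norm makes the eigenspaces of $\ad Z_0$ orthogonal.

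\begin{prop}\label{DESCENT}
The tube $Y$ descends along $P\to Q\bs P$, and the embedding $Y\subset U^\sharp$ satisfies the assumptions of Lemma \ref{ABSORB}.
\end{prop}

\begin{proof}
Since $Z_0\in W$, the time-one map $a_1\colon Y\to Y$ of the flow of $iZ_0$ is an open embedding. Form the direct limit
$$Y^*:=(\mathbb N\times Y)/\!\sim\,,\qquad (n,y)\sim(n+1,a_1y),\qquad p^*[n,y]:=a_{-n}\,p(y).$$
It is an increasing union of open subsets $Y_n$, each of which is a translate of $Y=Y_0$. So $p^*\colon Y^*\to P$ is a Riemann domain. On a local piece, its function $1/\delta$ is the decreasing limit of those of the $Y_n$. Hence $Y^*$ is pseudoconvex, by Theorem \ref{QUOTED}.

We show that $Q$ acts on $Y^*$. The polar map is a local diffeomorphism at $Z_0$, and $Z_0$ is interior to $W$. Therefore there is $r>0$ such that, for $\eta\in\g^\C$ with $|\eta|<r$,
$$\exp(\eta)\,a_1=g(\eta)\exp(iX(\eta)),\qquad g(\eta)\in G,\quad X(\eta)\in W .$$
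Here $g$ and $X$ are continuous, with $g(0)=e$ and $X(0)=Z_0$. Let $\xi\in\q$ with $|\xi|<r$, and let $[n,y]\in Y^*$. Then $\eta:=\Ad(a_{n+1})\xi$ has norm less than $r$. The path
$$s\longmapsto\bigl[\,n+1,\ g(s\eta)\exp(iX(s\eta))\,y\,\bigr],\qquad0\le s\le1,$$
starts at $[n+1,a_1y]=[n,y]$. Its projection is
$$a_{-n-1}\exp(s\eta)\,a_1\,p(y)=\exp(s\xi)\,p^*[n,y].$$
So the flow of $\xi$ exists on all of $Y^*$ up to time one. It follows that all vector fields of $\q$ are complete, and that the universal covering of $Q$ acts on $Y^*$. In cases $(a)$ and $(b)$ the group $Q$ is simply connected. In case $(c)$ its fundamental group is that of $K$, and $K$ acts on $Y^*$ by $k[n,y]:=[n,ky]$. So in every case $Q$ acts, and $p^*$ is $Q$-equivariant.

The action is free and proper, because it is so on $P$. Hence $U:=Q\bs Y^*$ is a Riemann domain over $Q\bs P$, and $Y^*=U^\sharp$. Local sections of $P\to Q\bs P$ identify $U$ locally with a closed submanifold of $Y^*$, so $U$ is pseudoconvex. Every compact subset of $Y^*$ lies in some $Y_n$, and $a_tY_n\subset Y$ for $t\ge n$. By Lemma \ref{ABSORB}, the leaves of $Y$ are its intersections with the $Q$-orbits. The map $p^*$ is injective on these orbits.
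\end{proof}

\section{Riemann domains over $G^\C$: the general case}

In this section $G$ is again arbitrary.

\begin{lem}\label{COMPOSE}
If $Y$ descends along $\pi_1$, and its space of leaves $U_1$ descends along $\pi_2$, then $Y$ descends along $\pi_2\circ\pi_1$.
\end{lem}

\begin{proof}
The map $\ell_1\colon Y\to U_1$ is open and surjective, with connected fibres. So the leaves along $\pi_2\circ\pi_1$ are the preimages of the leaves of $U_1$, and the two leaf spaces coincide. Let $y$ and $y'$ lie on one such leaf, with $p(y)=p(y')$. Then $\ell_1(y)=\ell_1(y')$, because $U_1$ descends. Hence $y=y'$, because $Y$ descends.
\end{proof}

\begin{theorem}\label{RELATIVE}
Let $Y$ be a tube over a principal $G^\C$-bundle $P$. Then there is an admissible subgroup $Q$ such that $Y$ descends along $P\to Q\bs P$.
\end{theorem}

\begin{proof}
If $\g$ is simple or one-dimensional, this is the content of Propositions \ref{HADAMARD}, \ref{MINIMUM} and \ref{DESCENT}. In general we argue by induction on $\dim\g$. Note that an action on $Y$ which is compatible with a submersion permutes the leaves, and so induces an action on the leaf space.

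Assume that $\g$ has a non-zero abelian ideal $\a$. Since $G^\C$ is simply connected, $A^\C:=\exp\a^\C$ is a closed normal vector subgroup, and $G^\C/A^\C$ is simply connected. Also $G\cap A^\C=A:=\exp\a$. A basis of $\a$ factors the map $P\to A^\C\bs P$ into a chain of principal $\C$-bundles. As $A$ is abelian, it acts on all the successive leaf spaces. By the one-dimensional case and Lemma \ref{COMPOSE}, the tube $Y$ descends along $P\to A^\C\bs P$. The group $G$ acts on the leaf space, and $A$ acts trivially on it. So the leaf space is a tube for $G/A$ over the principal $G^\C/A^\C$-bundle $A^\C\bs P$. We conclude by induction and Lemma \ref{COMPOSE}.

Otherwise $\g$ is semisimple and $G^\C=G_1^\C\times\dots\times G_m^\C$. Regard $Y$ as a tube for $G_1$ over the bundle $P\to G_1^\C\bs P$. It descends along $P\to Q_1\bs P$, for some $Q_1$. The other factors commute with $G_1^\C$. So the leaf space is a tube for $G_2$ over the principal $G_2^\C$-bundle $Q_1\bs P\to(Q_1\times G_2^\C)\bs P$. After $m$ such steps, Lemma \ref{COMPOSE} gives the result.
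\end{proof}

We now take $P=G^\C$ and turn to the models (\ref{MODEL}). Let $Q$ be admissible and let $q\colon U\to M$ be a Riemann domain. The map $(g,s)\mapsto(g,s(o))$ is injective on $T(U)$. Since $\overline D$ is compact, its image is an open subset of $U^\sharp$, with which we identify $T(U)$. The group $G$ acts on $T(U)$ by
$$h\cdot(g,s):=(hg,\ z\mapsto s(zh)).$$
The function $\delta$ of $U^\sharp$ is $Q$-invariant. We denote by $\delta_U$ the function it induces on $U$.

\begin{lem}\label{TU}
The subset $T(U)\subset U^\sharp$ satisfies the assumptions of Lemma \ref{ABSORB}. If $U$ is pseudoconvex, then $T(U)$ is Stein.
\end{lem}

\begin{proof}
For $t\ge0$ one has $\overline Da_t\subset\overline D$, so $T(U)$ is stable under $a_t$. As $t\to\infty$, the set $\overline Da_tg$ shrinks to the point $og$, locally uniformly in $g$. Hence every compact subset of $U^\sharp$ is eventually mapped into $T(U)$.

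The boundary distance of $T(U)$ at $(g,s)$ equals $\min_{z\in\overline D}\delta_U(s(z))$, and each map $(g,s)\mapsto s(z)$ is holomorphic. If $U$ is pseudoconvex, then $U^\sharp$ is Stein and $1/\delta_U$ is plurisubharmonic. Then the function $1/\delta$ of $T(U)$ is plurisubharmonic as well, and Theorem \ref{QUOTED}$(ii)$ applies.
\end{proof}

Next comes the main result of the paper.

\begin{theorem}\label{MAIN}
Let $G$ be a connected Lie group embedded in $G^\C$.
\begin{itemize}
\item[$(i)$] Let $Y$ be a holomorphically separable, $G$-equivariant Riemann domain over $G^\C$. There are an admissible subgroup $Q$, a pseudoconvex Riemann domain $U\to M=Q\bs G^\C$, and a $G$-equivariant open embedding $Y\to T(U)$ which commutes with the projections to $G^\C$. If $Y$ is Stein, one can take for $U$ the space of leaves of $Y$ along $G^\C\to M$.
\item[$(ii)$] For every admissible $Q$ and every pseudoconvex Riemann domain $U\to M$, the Riemann domain $T(U)$ is Stein. Its space of leaves is $U$, and it has as many sheets as $U$.
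\end{itemize}
\end{theorem}

\begin{proof}
Part $(ii)$ follows from Lemmas \ref{TU} and \ref{ABSORB}. In $(i)$ we may replace $Y$ by its envelope of holomorphy. By Theorem \ref{RELATIVE}, the map $(p,\ell)$ then embeds $Y$ in $U^\sharp$, for some $Q$.

Let $y\in Y$. Since $G\cap Q$ is connected, its orbits lie in leaves. So the formula $s_y(oh):=\ell(hy)$, for $h\in G$, defines a lifting $s_y\colon D\to U$ of the map $z\mapsto zp(y)$. One has
$$\delta_U(s_y(oh))\ge\delta(hy)=\delta(y).$$
Thus $q$ has sections through the points $s_y(z)$ over balls of a fixed radius in the compact manifold $M$. As $D$ is convex, these sections extend $s_y$ continuously to $\overline D$. Therefore the embedding takes values in $T(U)$. It is equivariant, since $s_{hy}(z)=s_y(zh)$.
\end{proof}

\begin{cor}\label{TUBE}
If $\g$ has no Hermitian simple quotient, then every holomorphically separable, $G$-equivariant Riemann domain over $G^\C$ is univalent. Otherwise there are Stein ones with any prescribed number of sheets, finite or countable.
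\end{cor}

\begin{proof}
In the first case $M$ is a point and $T(U)=G^\C$. In the second case take for $U$ a connected covering of $\{z_1\ne0\}\subset\C^n\subset M$.
\end{proof}

In rank one, this answers the question in \cite{GI1}, Section 8, affirmatively for $SO_0(n,1)$ with $n\ge3$, for $Sp(n,1)$ and for $F_4^*$. It answers it negatively for every $SU(n,1)$.

\section{Simple groups and homogeneous spaces}

For a general group, a subdomain $Y$ of $T(U)$ may have fewer sheets than its space of leaves. For simple groups, Proposition \ref{DESCENT} gives more.

When $\g$ is Hermitian we use the following standard notation. Let $\t\subset\k$ be a Cartan subalgebra, and let $G_u$ be the compact real form with Lie algebra $\k\oplus i\p$. Each non-compact root gives a homomorphism $j\colon SL(2,\C)\to G^\C$. It maps $SU(1,1)$ into $G$, it maps $SU(2)$ into $G_u$, and it maps the diagonal matrices into $\exp\t^\C$. The non-compact coroots span $i\t$. Put $J:=\mat100{-1}$, so that the coset $SU(1,1)g$ is determined by the matrix $g^*Jg$.

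\begin{theorem}\label{SIMPLE}
Let $G$ be simple and let $Y$ be a Stein, $G$-equivariant Riemann domain over $G^\C$. Exactly one of the following holds.
\begin{itemize}
\item[$(i)$] $W=\g$ and $Y=G^\C$.
\item[$(ii)$] $W=\{0\}$, the domain $Y$ is univalent, and $G\bs Y$ is diffeomorphic to a star-shaped domain in $\g$.
\item[$(iii)$] $G$ is Hermitian, $W$ is pointed and has interior points, and the left action of the Olshanski semigroup $G\exp(iW)$ lifts to $Y$. Let $Q$ be the parabolic subgroup given by $Z_0\in W$. The space of leaves of $Y$ is a non-compact, pseudoconvex Riemann domain $U\to M$, with the same number of sheets as $Y$. The inclusion $Y\subset T(U)$ is a homotopy equivalence, and $G\bs Y$ is homotopy equivalent to $U$.
\end{itemize}
Every non-compact, pseudoconvex Riemann domain $U\to M$ occurs in $(iii)$, and $T(U)$ is the largest $Y$ which gives rise to it.
\end{theorem}

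\begin{proof}
If $W=\g$, Proposition \ref{DESCENT} shows that $G^\C$ acts on $Y=Y^*$, whence $(i)$. If $W=\{0\}$, we get $(ii)$ from Proposition \ref{HADAMARD}. Otherwise we are in case $(c)$ of Section 5.

By \cite{Ol}, the set $G\exp(iW)$ is a semigroup, homeomorphic to $G\times W$. Its elements define self-maps of $Y$, and the action law holds by uniqueness of liftings. Proposition \ref{DESCENT} and Lemmas \ref{ABSORB} and \ref{TU} give the statements on the sheets and on $Y\subset T(U)$. As $K$ commutes with $a_t$, the inclusion $K\bs Y\subset K\bs U^\sharp$ is a homotopy equivalence too. The bundles $K\bs Y\to G\bs Y$ and $K\bs U^\sharp\to U$ have contractible fibres $K\bs G$ and $K\bs Q$. Hence $G\bs Y$ is homotopy equivalent to $U$.

Assume by contradiction that $U$ is compact. Since $M$ is simply connected, $U=M$ and $Y\subset U^\sharp=G^\C$. Fix $t$ so large that $a_tG_u\subset Y$. On a neighbourhood of $Ga_tG_u$ define
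$$f(g):=\max_{u\in G_u}v(gu).$$
This function is plurisubharmonic, left $G$-invariant and right $G_u$-invariant. By Lemma \ref{SLOPE} it is not constant near $a_t$. We now show that it is.

Fix a non-compact root and put $d_r:=\mat r00{1/r}$ for $r>0$. The double cosets $SU(1,1)\,g\,SU(2)$ are represented by the $d_r$, and they are distinguished by $\tau(g):=\operatorname{tr}(g^*Jg)$. One has $\tau(d_r)=r^2-r^{-2}$ and
$$\tau\bigl(\mat1\zeta01d_r\bigr)=\tau(d_r)+|\zeta|^2r^{-2},\qquad
\tau\bigl(\mat10\zeta1d_r\bigr)=\tau(d_r)-|\zeta|^2r^2 .$$
Write a point of $\exp i\t$ near $a_t$ as $j(d_r)x$, where $x$ centralizes the image of $j$. Apply the sub-mean value inequality on the two discs above. It gives $f(j(d_{r'})x)\ge f(j(d_r)x)$ for all $r'$ near $r$, on either side of $r$. An upper semicontinuous function on an interval which has a local minimum at every point is constant. Since the non-compact coroots span $i\t$, the function $f$ is constant near $a_t$ in $\exp i\t$. As $Z_0$ is central in $\k$, it is then constant near $a_t$ in $\exp i\k$. By the Mostow decomposition $G^\C=\exp(\p)\exp(i\k)\,G_u$, which is a diffeomorphism \cite{Mo}, it is constant near $a_t$ in $G^\C$. This contradiction proves $(iii)$.

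Finally, let $U$ be non-compact and pseudoconvex. The cone of $T(U)$ contains $Z_0$. It is not $\g$, because the space of leaves of $G^\C$ is $M$. The last statement now follows from Theorem \ref{MAIN}.
\end{proof}

\begin{exa}\label{ENVELOPE}
Let $G$ be simple and Hermitian. Let $U_0$ be any domain in $\C^n\subset M$, with envelope of holomorphy $\widehat U_0$. Then $T(U_0)$ is an invariant domain in $G^\C$. We claim that {\it its envelope of holomorphy $Y$ has as many sheets as $\widehat U_0$}.

Indeed, the inclusion of $T(U_0)$ in the Stein manifold $T(\widehat U_0)$ extends to $Y$. Hence $Y\ne G^\C$. Also $Z_0\in W(Y)$, by Theorem \ref{QUOTED}$(iii)$. So $Y$ is of type $(iii)$, and its space of leaves $U$ maps to $\widehat U_0$. In particular $U$ is a pseudoconvex Riemann domain over $\C^n$, and so it is Stein. Therefore the map $U_0\to U$ extends to $\widehat U_0$. By uniqueness of liftings the two maps are inverse to each other, and the claim follows from Theorem \ref{SIMPLE}. \qed
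\end{exa}

The results over $G^\C$ carry over to homogeneous spaces. Here $G$ is arbitrary.

\begin{cor}\label{HOMOG}
Let $H\subset G^\C$ be a closed, connected, complex subgroup. Assume that it has an open orbit $z_QH$ in $Q\bs G^\C$ for every admissible $Q$, as is the case if $H$ is spherical. Let $N$ be the largest number of connected components of the isotropy subgroups $H_{z_Q}$. Then every holomorphically separable, $G$-equivariant Riemann domain $\Sigma\to G^\C/H$ has at most $N$ sheets.
\end{cor}

\begin{proof}
The pull-back of $\Sigma$ to $G^\C$ is connected and holomorphically separable, and $H$ acts on it on the right. This action extends to the envelope of holomorphy. It passes to the space of leaves $U$ of Theorem \ref{MAIN}, so that $U\to M$ is $H$-equivariant. The points of $U$ with an open $H$-orbit form the complement of a proper analytic subset. This set is connected, so it is a single orbit. It covers the dense orbit $z_QH$ with at most $N$ sheets. The cardinality of the fibres of a Riemann domain is lower semicontinuous. So $U$ has at most $N$ sheets, and the same holds for $\Sigma$.
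\end{proof}

\begin{exa}
Let $G/K$ have rank one and let $H=K^\C$. If $G$ is not Hermitian, then $N=1$. If $G=SU(n,1)$, then $M=\P^n$ and the open orbit is $\C^n\setminus\{0\}$. Its isotropy subgroup is homotopy equivalent to
$$\{\,(d,A)\in\C^*\times GL(n-1,\C)\ :\ d^2\det A=1\,\}.$$
This group is connected for $n\ge2$ and has two elements for $n=1$. We recover the univalence theorem of \cite{GI1} for $\g\ne\s\l(2,\R)$, and we see why $SL(2,\R)$ is an exception with two sheets. \qed
\end{exa}

\section{Globalizations and analytic vectors}

The applications rest on a finite test for the non-triviality of $W$. Let $G$ be simple and Hermitian, let $j$ be as in Section 7, and set
$$E:=j_*\mat0100\in\g^\C,\qquad X_E:=j_*\mat{-i}{i}{-i}{i}\in\g .$$

\begin{lem}\label{TEST}
Let $Y$ be a tube over $G^\C$.
\begin{itemize}
\item[$(i)$] If $\exp(-2E)y$ is defined, then $X_E\in W$. Moreover, every continuous, $G$-invariant, plurisubharmonic function is bounded above on the ray $t\mapsto\exp(itX_E)y$.
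\item[$(ii)$] If $Z_0\in W$ and the root is chosen so that $[iZ_0,E]=E$, then $\exp(-2E)y$ is defined for all $y$ in a non-empty open set.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ For $s=\sin\theta$ with $0\le\theta<\pi/2$, set
$$X_s:=\frac{\theta}{\cos\theta}\begin{pmatrix}-is&i\\-i&is\end{pmatrix}\in\s\mathfrak u(1,1),\qquad n_s:=\begin{pmatrix}1&-2s\\0&1\end{pmatrix}.$$
Since $(iX_s)^2=-\theta^2I$, one finds
$$\exp(iX_s)^*J\exp(iX_s)=J\exp(2iX_s)=\begin{pmatrix}1&-2s\\-2s&4s^2-1\end{pmatrix}=n_s^*Jn_s .$$
So $n_s\in SU(1,1)\exp(iX_s)$. Apply Lemma \ref{DEFORM} to the path $c(s):=\exp(-2sE)y$. It shows that, for $s<1$, the segment from $y$ with direction $j_*X_s$ is defined and ends on the orbit of $c(s)$. The set $c([0,1])$ is compact. As $s\to1$, the vectors $j_*X_s$ tend to infinity in the direction of $X_E$. Both statements now follow from Lemma \ref{SEGMENTS}$(ii)$ and from convexity along the segments.

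$(ii)$ Fix $y'\in Y$. For large $t$, the path $s\mapsto a_t\exp(-2se^{-t}E)y'$ is defined on $[0,1]$. It shows that $\exp(-2E)y$ is defined at $y=a_ty'$, and this is an open condition.
\end{proof}

Let $G$ act by biholomorphisms on a connected Stein manifold $S$, and let $x\in S$. Consider the sheaf of germs of holomorphic maps from $G^\C$ to $S$. Denote by $Y_x$ the component which contains the germ at $e$ of the local orbit map $g\mapsto g\cdot x$. It is a $G$-equivariant Riemann domain over $G^\C$. It is Stein, because $S$ embeds properly in some $\C^N$, so that $Y_x$ is a domain of existence. A path in $G^\C$ starting at $e$ lifts to $Y_x$ exactly when the local action can be continued along it from $x$.

A {\it globalization} of $S$ is a locally equivariant open embedding of $S$ in a possibly non-Hausdorff complex $G^\C$-manifold. It exists if and only if all the $Y_x$ are univalent (\cite{Pa}, \cite{HI}).

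\begin{theorem}\label{GLOBAL}
\begin{itemize}
\item[$(i)$] All Stein $G$-manifolds admit a globalization if and only if $\g$ has no Hermitian simple quotient.
\item[$(ii)$] Let $G$ be simple and let $S$ be a connected Stein $G$-manifold which admits no globalization. Then the action on $S$ extends to an Olshanski semigroup $G\exp(iW)$, where $W$ is a pointed invariant cone with interior points.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ This follows from Corollary \ref{TUBE}. For the necessity, note that if $S$ is itself a Stein, equivariant Riemann domain over $G^\C$, then each $Y_x$ is a right translate of $S$.

$(ii)$ Some $Y_x$ is not univalent, so it is of type $(iii)$ in Theorem \ref{SIMPLE}. By Lemma \ref{TEST}$(ii)$, the flow of $-2E$ on $S$ exists up to time one at some point. Hence it does so at all points $x'$ of an open set. Apply Lemma \ref{TEST}$(i)$ to each $Y_{x'}$. It shows that the flow of $iX_E$ exists for all positive times on that open set. By Theorem \ref{QUOTED}$(iii)$, the same holds on all of $S$. Therefore the closed, convex, invariant cone $W:=\bigcap_{x'\in S}W(Y_{x'})$ contains $X_E$. It is pointed, being contained in $W(Y_x)$, and it has interior points, since $\g$ is simple. The semigroup $G\exp(iW)$ acts on every $Y_{x'}$, and hence on $S$.
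\end{proof}

Finally, let $(\pi,\mathcal H)$ be a unitary representation of $G$, and let $w\ne0$ be an analytic vector. Denote by $Y_w\to G^\C$ the Riemann domain of existence of the germ at $e$ of the orbit map $g\mapsto\pi(g)w$. It is $G$-equivariant, and it carries a holomorphic map $F\colon Y_w\to\mathcal H$ with $F(gy)=\pi(g)F(y)$. Up to truncation, $\delta(y)$ is the radius of convergence of $\xi\mapsto F(y\exp\xi)$. So $1/\delta$ is plurisubharmonic, by Hartogs' theorem, and $Y_w$ is Stein.

\begin{theorem}\label{VECTORS}
Let $G$ be simple and let $\pi$ be an irreducible unitary representation. There is an analytic vector $w$ such that $Y_w$ is not univalent if and only if $G$ is Hermitian and $\pi$ is a non-trivial highest or lowest weight representation.
\end{theorem}

\begin{proof}
Assume that $Y_w$ is not univalent. Then $\pi$ is non-trivial and, by Theorem \ref{SIMPLE}, the group $G$ is Hermitian and $Z_0\in W(Y_w)$. Write $\pi(\exp sX_E)=e^{isA}$, with $A$ self-adjoint. Apply Lemma \ref{TEST} to the function $\|F\|$. For $y$ in a non-empty open set, it shows that $s\mapsto e^{isA}F(y)$ has a bounded holomorphic extension to the upper half-plane. So the spectral measure of $F(y)$ is supported in $[0,\infty)$. By the identity principle and irreducibility, these vectors span a dense subspace. Hence $A\ge0$.

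Thus the closed, convex, invariant cone $\{X\in\g:-i\,d\pi(X)\ge0\}$ is non-zero. It is not $\g$, since $\pi$ is non-trivial. As in Section 5, it contains $Z_0$ or $-Z_0$. So the spectrum of $-i\,d\pi(Z_0)$ is semibounded, and $\pi$ is a highest or lowest weight representation.

Conversely, let $w_0$ be the extreme weight vector of such a representation. It is an eigenvector for the Lie algebra of a Borel subgroup $\mathcal B\supset\exp\t^\C$. Let $\chi$ be the corresponding character of $\mathcal B$. The set $G\mathcal B$ is open, and $G\cap\mathcal B=\exp\t$. The formula $\kappa(hb):=\chi(b)\pi(h)w_0$ defines a nowhere vanishing holomorphic map $\kappa\colon G\mathcal B\to\mathcal H$. Since $\pi$ is non-trivial, we can choose a non-compact root such that $j$ maps the upper triangular matrices into $\mathcal B$ and $\chi(j(d_r))=r^{-\lambda}$ with $\lambda\ne0$. By unitarity, $\lambda$ is a positive integer. For $g\in G^\C$ consider the $\mathcal H$-valued holomorphic form
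$$\omega_g:=s^{\lambda-1}\,\kappa\bigl(g\,j\mat10s1\bigr)\,ds .$$
If $g=j(g_1)$, it is defined on $\Delta_{g_1}\cap\C$. Here $\Delta_{g_1}\subset\P^1$ is the round disc of those $s$ for which the vector $g_1\binom1s=\binom{\xi_1}{\xi_2}$ satisfies $|\xi_2|<|\xi_1|$. If $\infty\in\Delta_{g_1}$, the identity
$$\mat10s1=\mat{1/s}{-1}10\mat s10{1/s}$$
shows that $\omega_g$ has a simple pole at $\infty$, with non-zero residue.

Set $w:=\int_0^{1/2}\omega_e$. For $g\in G$ one has $\pi(g)w=\int_0^{1/2}\omega_g$, and the integral is holomorphic in $g$ near $e$. So $w$ is an analytic vector. Let $g_1$ move along a path such that $\Delta_{g_1}$ always contains $0$ and $1/2$. The orbit map can be continued along $j(g_1)$ by dragging the path of integration inside $\Delta_{g_1}\cap\C$. Indeed, the integral over a fixed path is holomorphic in $g\in G^\C$ near $j(g_1)$, and by Cauchy's theorem nearby paths give the same germ.

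First move the complement of $\Delta_{g_1}$ from $\{|s|\ge1\}$ to $\{|s+\frac14|\le\frac18\}$, keeping it away from $[0,\frac12]$. Then translate it so that its centre runs once around the circle $|s|=\frac14$. The second motion is a closed loop in $SL(2,\C)$. Along it, the path of integration changes by a cycle which winds once around the complement of $\Delta_{g_1}$. So the integral changes by $\pm2\pi i$ times the residue at $\infty$. Hence $Y_w$ is not univalent.
\end{proof}

\begin{thebibliography}{CIT}

\bibitem[CIT]{CIT} E. Casadio Tarabusi, A. Iannuzzi, S. Trapani, {\it Globalizations, fiber bundles, and envelopes of holomorphy}, Math. Z. {\bf 233} (2000), 535--551.

\bibitem[CL]{CL} G. Coeur\'e, J.-J. Loeb, {\it Univalence de certaines enveloppes d'holomorphie}, C. R. Acad. Sci. Paris S\'er. I {\bf 302} (1986), 59--61.

\bibitem[DG]{DG} F. Docquier, H. Grauert, {\it Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. {\bf 140} (1960), 94--123.

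\bibitem[Fo]{Fo} F. Forstneri\v c, {\it Actions of $(\R,+)$ and $(\C,+)$ on complex manifolds}, Math. Z. {\bf 223} (1996), 123--153.

\bibitem[GI1]{GI1} L. Geatti, A. Iannuzzi, {\it On univalence of equivariant Riemann domains over the complexification of a non-compact, Riemannian symmetric space}, arXiv:math/0612169.

\bibitem[GI2]{GI2} L. Geatti, A. Iannuzzi, {\it Invariant envelopes of holomorphy in the complexification of a Hermitian symmetric space}, Ann. Inst. Fourier {\bf 66} (2016), 143--174.

\bibitem[He]{He} P. Heinzner, {\it Equivariant holomorphic extensions of real analytic manifolds}, Bull. Soc. Math. France {\bf 121} (1993), 445--463.

\bibitem[HI]{HI} P. Heinzner, A. Iannuzzi, {\it Integration of local actions on holomorphic fiber spaces}, Nagoya Math. J. {\bf 146} (1997), 31--53.

\bibitem[Hi]{Hi} A. Hirschowitz, {\it Pseudoconvexit\'e au-dessus d'espaces plus ou moins homog\`enes}, Invent. Math. {\bf 26} (1974), 303--322.

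\bibitem[Ho]{Ho} G. Hochschild, {\it The structure of Lie groups}, Holden-Day, San Francisco, 1965.

\bibitem[Ki]{Ki} C. O. Kiselman, {\it The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. {\bf 49} (1978), 137--148.

\bibitem[Kr]{Kr} B. Kr\"otz, {\it Domains of holomorphy for irreducible unitary representations of simple Lie groups}, Invent. Math. {\bf 172} (2008), 277--288.

\bibitem[Lo]{Lo} J.-J. Loeb, {\it Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier {\bf 35} (1985), 59--97.

\bibitem[Mo]{Mo} G. D. Mostow, {\it Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. {\bf 14} (1955), 31--54.

\bibitem[Ne]{Ne} K.-H. Neeb, {\it On the complex and convex geometry of Ol'shanski\u\i\ semigroups}, Ann. Inst. Fourier {\bf 48} (1998), 149--203.

\bibitem[No]{No} J. Noguchi, {\it A brief proof of Bochner's tube theorem and a generalized tube}, arXiv:2007.04597.

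\bibitem[Ol]{Ol} G. I. Olshanski, {\it Invariant cones in Lie algebras, Lie semigroups, and the holomorphic discrete series}, Funct. Anal. Appl. {\bf 15} (1981), 275--285.

\bibitem[Pa]{Pa} R. S. Palais, {\it A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. {\bf 22} (1957).

\bibitem[Ro]{Ro} H. Rossi, {\it On envelopes of holomorphy}, Comm. Pure Appl. Math. {\bf 16} (1963), 9--17.

\bibitem[Rt]{Rt} O. S. Rothaus, {\it Envelopes of holomorphy of domains in complex Lie groups}, in: Problems in Analysis, Princeton Univ. Press, 1970, 309--317.

\bibitem[Vi]{Vi} E. B. Vinberg, {\it Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. {\bf 14} (1980), 1--10.

\end{thebibliography}

\end{document}
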